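\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{Remark}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Constant $Q$-curvature metrics far from the hyperbolic metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~Li proved that every asymptotically hyperbolic metric which is $C^{4,\alpha}$ close to a Poincar\'e-Einstein metric is conformal to an infinite dimensional family of asymptotically hyperbolic metrics of constant $Q$-curvature. On any compact manifold with boundary of dimension $n\geq5$, we obtain this conclusion for a set of metrics which is open in $C^2$ and dense in $C^{1,\beta}$ for all $\beta<1$. No Einstein metric is needed, and the conformal infinity is arbitrary. For $n\geq 11$ we show that the conclusion does not extend to all metrics: it fails on a set which is also dense in $C^{1,\beta}$.
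\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence of asymptotically hyperbolic metrics of constant $Q$-curvature in a given conformal class. G.~Li \cite{Li} solved this problem near a Poincar\'e-Einstein metric. For $n\geq5$ we remove the Einstein metric from his theorem and enlarge the neighborhood. For $n\geq11$ we show that the enlargement is sharp in the H\"older scale, and in particular that the problem is not always solvable.

Throughout, $n\geq5$ and
\begin{gather*}
m=\frac{n-4}2,\qquad p=\frac{n+4}{n-4},\qquad Q_0=\frac{n(n^2-4)}8,\\
c=mQ_0=m(m+1)(m+2)(m+3).
\end{gather*}
For a metric $g$ in dimension $n$, let $J=R_g/(2n-2)$ and $A=(\mathrm{Ric}_g-Jg)/(n-2)$. With $\Delta=\operatorname{div}\nabla$, the $Q$-curvature and the Paneitz operator are
\begin{align*}
Q_g&=-\Delta J-2|A|^2+\tfrac n2J^2,\\
P_gu&=\Delta^2u+\operatorname{div}\big((4A-(n-2)Jg)\nabla u\big)+mQ_gu.
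\end{align*}
If $\tilde g=u^{4/(n-4)}g$, then $P_{\tilde g}\varphi=u^{-p}P_g(u\varphi)$. Hence $\tilde g$ has the $Q$-curvature $Q_0$ of hyperbolic space exactly when
\begin{equation}\label{main}
\E_g(u):=P_gu-cu^p=0,\qquad u>0 .
\end{equation}

For the scalar curvature, the corresponding problem is solvable in every conformal class on a compact manifold with boundary, see \cite{LN} and \cite{ACF}. Much less is known about \eqref{main}, which has no maximum principle. Grunau, Ould Ahmedou and Reichel \cite{GOR} found a continuum of complete radial solutions on hyperbolic space. On a Poincar\'e-Einstein manifold, Li \cite[Theorems 1.2 and 1.3]{Li} parametrized the solutions near $u=1$ by the infinite dimensional kernel of the linearized operator. He also showed that they persist under perturbations of the compactified metric that are small in $C^{4,\alpha}$ \cite[Theorem 4.1]{Li}. For $n\geq5$ we know of no later existence theorem that goes beyond these neighborhoods.

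\begin{defn}
Let $\overline M$ be a compact connected $n$-manifold with interior $M$ and nonempty boundary, and fix a smooth boundary defining function $x$. Let $\mathfrak M$ be the set of smooth metrics $h$ on $\overline M$ with $|dx|_h=1$ on $\partial M$. For $h\in\mathfrak M$, the metric $g=x^{-2}h$ is called asymptotically hyperbolic, and Poincar\'e-Einstein if it is also Einstein. Its conformal infinity is the conformal class induced by $h$ on $\partial M$.
\end{defn}

Let $\Lambda^{k,\alpha}$ be the space of functions whose $C^{k,\alpha}$ norm with respect to $g$ is finite. It does not depend on $h\in\mathfrak M$. We fix $\alpha,\nu\in(0,1)$ and write
\[
X=x^\nu\Lambda^{4,\alpha},\qquad Y=x^\nu\Lambda^{0,\alpha}.
\]
Since $Q_g=Q_0+O(x)$, the operator $\E_g$ sends positive functions $u\in1+X$ into $Y$. For such $u$, the metric $u^{4/(n-4)}g$ is asymptotically hyperbolic in the same sense as the solutions in \cite{Li}: it is complete, it has the conformal infinity of $g$, and its sectional curvatures are $-1+O(x^\nu)$. We call a solution $u\in1+X$ of \eqref{main} \emph{regular} if the linearized operator
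\[
L_{g,u}=P_g-pcu^{p-1}:X\to Y
\]
is surjective. Let $\mathfrak R$ be the set of $h\in\mathfrak M$ for which a regular solution exists. Our first main result is the following.

\begin{thm}\label{exist}
Let $n\geq5$ and $0<\beta<1$.
\begin{enumerate}[label=\roman*)]
\item If $u$ is a regular solution, then $\ker L_{g,u}$ has infinite dimension and is the range of a bounded projection $P_1$ of $X$. For every small $v\in\ker L_{g,u}$ there is a unique solution $u'\in1+X$ of \eqref{main} near $u$ with $P_1(u'-u)=v$.
\item The set $\mathfrak R$ is open in $\mathfrak M$ for the $C^2(\overline M)$ topology. It contains $h$ whenever $x^{-2}h$ is Poincar\'e-Einstein.
\item For every $h\in\mathfrak M$ and $\ep>0$ there is $h'\in\mathfrak R$ such that $h'=h$ near $\partial M$ and $\|h'-h\|_{C^{1,\beta}(\overline M)}<\ep$.
\end{enumerate}
In particular, for every $\overline M$, every conformal class on $\partial M$ is the conformal infinity of an infinite dimensional family of mutually conformal asymptotically hyperbolic metrics on $M$ with $Q\equiv Q_0$.
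\end{thm}

In view of this theorem and of the scalar curvature problem, one might expect \eqref{main} to be solvable for every $h\in\mathfrak M$. Our second main result shows that this is false, even for generic smooth $h$, and even if nothing is required at infinity.

\begin{thm}\label{nonexist}
Let $h\in\mathfrak M$, $0<\beta<1$ and $\ep>0$, and let $B\Subset M$ be a nonempty open set. There is $h'\in\mathfrak M$, with $h'=h$ outside $B$ and $\|h'-h\|_{C^{1,\beta}}<\ep$, such that every $h''$ in some $C^\infty$ neighborhood of $h'$ has the following property.
\begin{enumerate}[label=\roman*)]
\item If $n\geq11$, no metric on $B$ conformal to $h''$ has constant $Q$-curvature $\geq0$. In particular, \eqref{main} has no solution for $g=x^{-2}h''$.
\item If $5\leq n\leq10$, no metric on $B$ conformal to $h''$ has both constant $Q$-curvature $\geq0$ and nonpositive scalar curvature.
\end{enumerate}
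\end{thm}

\begin{Remark}
For $n\geq11$, Li's conclusion therefore holds on a $C^2$ neighborhood of any Poincar\'e-Einstein metric, and on no $C^{1,\beta}$ neighborhood. This applies in particular to the hyperbolic metric. For $5\leq n\leq10$ we do not decide whether \eqref{main} is always solvable when positive scalar curvature is allowed. Dimension four, which is included in \cite{Li}, is not treated here.
\end{Remark}

In the Einstein case the linearized operator at $u=1$ is a product of two second order operators, and this gives its surjectivity. In general we use the following substitute.

\begin{thm}\label{linear}
Let $g$ be asymptotically hyperbolic and let $L=P_g-b$, where $b\in C^\infty(M)$ and $b-pc\in Y$. Then $L:X\to Y$ has infinite dimensional kernel and closed range of finite codimension. If $L$ is surjective, it has a bounded right inverse. Otherwise $\ker L$ contains a nonzero function $\phi\in L^1(M,g)$.
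\end{thm}

Both main theorems use the fact that rapid oscillations of the metric replace $P_g$, in the limit, by $P_g-V$ with any prescribed $V\geq0$. This is modeled on the backreaction of high frequency waves in general relativity \cite{Bu} and on Lohkamp's deformations lowering the scalar curvature \cite{Lo}. It reduces existence to the construction of a suitable supersolution of \eqref{main}, and nonexistence to the choice of two potentials and an interior estimate.

Section 2 contains the linear theory. In Section 3 we solve the nonlinear problem in spaces of low regularity and prove parts i) and ii) of Theorem \ref{exist}. Part iii) is proved in Section 4, and Theorem \ref{nonexist} in Section 5. We use the standard local $L^q$ and Schauder theory for fourth order operators freely, see \cite{GGS}.

\section{Surjectivity of the linearized operator}

Fix an asymptotically hyperbolic metric $g$, and put
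\[
T=(\Delta_g-n)\Big(\Delta_g+\frac{n^2-4}2\Big).
\]
The transformation law of the Schouten tensor gives
\begin{equation}\label{schouten}
g^{-1}A_g=-\tfrac12I+xS_h,\qquad
S_h=\frac{1-|dx|_h^2}{2x}I+h^{-1}\nabla_h^2x+xh^{-1}A_h .
\end{equation}
Therefore $P_g-pc-T$ is a second order operator whose coefficients are $O(x)$, together with all their $g$-derivatives. It vanishes if $g$ is Einstein. We need the following known result.

\begin{thm}[Mazzeo]\label{mazzeo}
For $-1<\mu<\frac{n-1}2$, the operator $T:x^\mu\Lambda^{4,\alpha}\to x^\mu\Lambda^{0,\alpha}$ has a bounded right inverse and infinite dimensional kernel.
\end{thm}

This follows from \cite[Theorem 6.1 and Corollary 6.4]{Ma1}, applied to the two factors. The first has indicial roots $-1$ and $n$ and is invertible. The second has indicial roots of real part $\frac{n-1}2$. It has a bounded generalized inverse and infinite dimensional kernel, and its cokernel consists of $L^2$ eigenfunctions of $-\Delta_g$ with eigenvalue $\frac{n^2-4}2>\frac{(n-1)^2}4$. By \cite{Ma2} there are no such eigenfunctions. See also \cite[Section 2]{Li}, where the Einstein condition serves only to identify the linearized operator with $T$.

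\begin{proof}[Proof of Theorem \ref{linear}]
The operator $L-T$ has order two and coefficients in $Y$, so it is compact from $X$ to $Y$. Thus $L$ is semi-Fredholm of index $+\infty$ and has a right inverse modulo an operator of finite rank. This proves all but the last assertion.

Let $T'=T+\chi(x/\rho)(L-T)$, where $\chi$ is a cutoff equal to $1$ near $0$. Then $D=T'-L$ has order two and smooth compactly supported coefficients. Consider the weights
\[
\omega=x^\mu(x+\ep)^{-\delta},\qquad |\mu|\leq\nu,\quad \ep>0,\quad0\leq\delta\leq\delta_0 .
\]
Since $x^{-\mu}Tx^\mu$ is continuous in $\mu$, the right inverses in Theorem \ref{mazzeo} can be chosen uniformly bounded for $|\mu|\leq\nu$. Conjugation by $(x+\ep)^{-\delta}$ changes $T$ by an operator of norm $O(\delta)$, uniformly in $\ep$. So we can fix $\rho,\delta_0>0$ such that $T'$ has uniformly bounded right inverses $G_\omega:\omega\Lambda^{0,\alpha}\to\omega\Lambda^{4,\alpha}$.

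Suppose that $0\neq\ell\in Y^*$ annihilates the range of $L$. Then $\ell(f)=\ell(DG_{x^\nu}f)$, and $DG_{x^\nu}f$ is a compactly supported $C^{2,\alpha}$ function. Hence $\ell$ does not vanish on $C_c^\infty(M)$. By elliptic regularity it is given there by a smooth function $\phi\neq0$ with $L\phi=0$. The estimate
\begin{equation}\label{dual}
\Big|\int\phi f\Big|\leq C\|f\|_{x^\mu\Lambda^{0,\alpha}},\qquad f\in C_c^\infty(M),
\end{equation}
holds for $\mu=\nu$.

Whenever \eqref{dual} holds, we have $x^\mu\phi\in L^1$. Indeed, cover $M$ by balls $B_j$ with centers $z_j$ and a fixed small radius, such that the doubled balls $2B_j$ have bounded overlap. By interior estimates, $\|\phi\|_{L^1(B_j)}\leq C\int\phi f_j$ for some $f_j\in C_c^\infty(2B_j)$ of unit $C^{0,\alpha}$ norm. Now apply \eqref{dual} to the finite sums $\sum x(z_j)^\mu f_j$.

Next, if $x^\mu\phi\in L^1$, then $\int\phi Lw=0$ for all $w\in x^\mu\Lambda^{4,\alpha}$, as one sees by cutting off $w$ near infinity. For $|\mu|\le\nu$ we may take $w=G_\omega f$ with $\delta=\delta_0$, and obtain
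\[
\Big|\int\phi f\Big|=\Big|\int\phi\,DG_\omega f\Big|\leq C\|f\|_{\omega\Lambda^{0,\alpha}}
\]
with $C$ independent of $\ep$. Letting $\ep\to0$ gives \eqref{dual} with $\mu-\delta_0$ in place of $\mu$. After finitely many steps we have $x^{-\nu}\phi\in L^1$, and interior estimates give $\phi\in X$.
\end{proof}

Any smooth positive $u\in1+X$ solves the equation $(P_g-V)u=cu^p$ with $V=\E_g(u)/u$. The linearization of that equation at $u$ is
\[
\widehat L_u=P_g-b(u),\qquad b(u)=V+pcu^{p-1}=\frac{P_gu}u+(p-1)cu^{p-1}.
\]

\begin{lem}\label{generic}
For every smooth positive $u\in1+X$ there is $\xi\in C_c^\infty(M)$ such that $u+\xi>0$ and $\widehat L_{u+\xi}:X\to Y$ is surjective.
\end{lem}

\begin{proof}
Replace $u$ by a positive function $u+\xi$ for which the dimension $d$ of the cokernel is least, and suppose that $d>0$. Let $\phi$ be given by Theorem \ref{linear}. Integration against $\phi$ annihilates the range of $\widehat L_u$. For $\chi\in C_c^\infty(M)$ put $L_s=\widehat L_{(1+s\chi)u}$. Then $L_s=L_0-s\dot b+O(s^2)$, where
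\[
\dot b=u^{-1}[P_g,\chi]u+(p-1)^2c\,\chi u^{p-1}.
\]
Let $\chi$ run through cutoffs which have uniformly bounded derivatives and equal $1$ on sets exhausting $M$. Since $\phi^2\in L^1$,
\[
\int\dot b\phi^2\to(p-1)^2c\int u^{p-1}\phi^2>0 .
\]
So we can fix $\chi$ such that $\dot b\phi\notin L_0X$. Write $Y=L_0X\oplus\R\dot b\phi\oplus F$, with $\dim F=d-1$. The maps
\[
X\times\R\times F\to Y,\qquad(w,a,f)\mapsto L_sw+as^{-1}L_s\phi+f,
\]
converge in norm to a surjective map as $s\to0$. They are therefore surjective for small $s\neq0$. Then the cokernel of $L_s$ has dimension at most $d-1$, a contradiction.
\end{proof}

\section{The nonlinear problem in low regularity}

The Paneitz operator involves four derivatives of the metric, but its weak form involves only two. For $\varphi\in C_c^\infty(M)$,
\begin{equation}\label{weak}
\begin{split}
\int\varphi P_gw\,dV_g=\int\Big(&\Delta w\Delta\varphi-(4A-(n-2)Jg)(\nabla w,\nabla\varphi)\\
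&-mJ\Delta(w\varphi)+m\big(\tfrac n2J^2-2|A|^2\big)w\varphi\Big)dV_g .
\end{split}
\end{equation}
Fix $n<q<\infty$. For $k=\pm2$ let $W^k_\nu$ be the space with norm
\[
\sup_{z\in M}x(z)^{-\nu}\|w\|_{W^{k,q}(B(z))},
\]
where $B(z)$ is the $g$-ball about $z$ of a fixed small radius. We have $X\subset W^2_\nu\subset Y\subset W^{-2}_\nu$.

\begin{thm}\label{perturb}
Let $g$ be asymptotically hyperbolic and $V\in C_c^\infty(M)$. Suppose that $u_0\in1+X$ is positive, that $\E_g(u_0)=Vu_0$, and that $L_0=\widehat L_{u_0}:X\to Y$ is surjective. Then there is $\ep>0$ with the following property. If $h'\in\mathfrak M$, $g'=x^{-2}h'$, and $D=P_{g'}-P_g+V$ satisfies
\begin{equation}\label{small}
\|D1\|_{W^{-2}_\nu}+\|D\|_{W^2_\nu\to W^{-2}_\nu}\leq\ep,
\end{equation}
then $h'\in\mathfrak R$.
\end{thm}

\begin{proof}
Let $G:Y\to X$ be a bounded right inverse of $L_0$. We first construct one on $W^{-2}_\nu$. Take balls $B_j$ as in Section 2, so small that the maps $L_0:W_0^{2,q}(2B_j)\to W^{-2,q}(2B_j)$ have uniformly bounded inverses. Take a partition of unity $\chi_j\in C_c^\infty(B_j)$ and cutoffs $\tilde\chi_j\in C_c^\infty(2B_j)$ equal to $1$ on $\frac32B_j$, all with uniformly bounded derivatives. For $f\in W^{-2}_\nu$ solve $L_0w_j=\chi_jf$ in $W_0^{2,q}(2B_j)$. Then
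\[
L_0\sum\tilde\chi_jw_j=f+Kf,\qquad Kf=\sum[L_0,\tilde\chi_j]w_j .
\]
Since $L_0w_j=0$ outside $B_j$, the map $K:W^{-2}_\nu\to Y$ is bounded. Hence $G'f=\sum\tilde\chi_jw_j-GKf$ defines a bounded right inverse $G':W_\nu^{-2}\to W^2_\nu$.

With $N(w)=c\big((u_0+w)^p-u_0^p-pu_0^{p-1}w\big)$ we have
\[
\E_{g'}(u_0+w)=L_0w+D(u_0+w)-N(w).
\]
The map $w\mapsto G'\big(N(w)-D(u_0+w)\big)$ has size $O(\ep)$ at $0$, and Lipschitz constant $O(\ep+r)$ on the ball of small radius $r$ in $W^2_\nu$. For small $\ep$ it has a fixed point $w=O(\ep)$. Then $u=u_0+w$ is positive and
\[
P_{g'}(u-1)=cu^p-mQ_{g'}\in Y,
\]
so $u\in1+X$ by interior estimates for $g'$. Finally, $L_{g',u}-L_0:W^2_\nu\to W_\nu^{-2}$ has norm $O(\ep)$. So $L_{g',u}$ has a bounded right inverse and infinite dimensional kernel on these spaces. By interior estimates the same holds for $L_{g',u}:X\to Y$.
\end{proof}

\begin{proof}[Proof of i) and ii) of Theorem \ref{exist}]
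By Theorem \ref{linear}, $L_{g,u}$ has infinite dimensional kernel and a bounded right inverse $G$. Put $P_1=I-GL_{g,u}$. The inverse function theorem, applied to $u'\mapsto(\E_g(u'),P_1(u'-u))$, gives i).

If $g$ is Einstein, then $u=1$ is a solution and $L_{g,1}=T$, so $h\in\mathfrak R$. To prove openness, let $h\in\mathfrak R$, and let $h'\in\mathfrak M$ with $\tau=\|h'-h\|_{C^2(\overline M)}$ small. Then $g'-g$ and $dV_{g'}/dV_g-1$ are $O(\tau)$ in $C^2(M,g)$. By \eqref{weak}, $P_{g'}-P_g:W^2_\nu\to W^{-2}_\nu$ has norm $O(\tau)$. By \eqref{schouten},
\[
Q_g=Q_0-\Delta_g(x\operatorname{tr}S_h)+x\,\Pi(x,S_h)
\]
for a fixed polynomial $\Pi$. Since $|dx|_{h'}=|dx|_h$ on $\partial M$, we have $|S_{h'}-S_h|\leq C\tau$. Thus $\|Q_{g'}-Q_g\|_{W_\nu^{-2}}\leq C\tau$, and Theorem \ref{perturb} applies with $V=0$.
\end{proof}

\begin{Remark}
This argument uses only $C^{4,\alpha}$ regularity of the perturbed metric $h'$, with no bound on that norm. So it contains \cite[Theorem 4.1]{Li} for $n\geq5$.
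\end{Remark}

\section{Constant $Q$-curvature metrics for oscillating conformal structures}

We first produce potentials by oscillation. The next two statements hold on any Riemannian manifold of dimension $n\geq5$.

\begin{lem}\label{osc}
Let $0\leq V\in C_c^\infty(O)$, where $O$ is a smooth relatively compact domain, and let $0<\beta<1$. There are smooth metrics $g_k$, equal to $g$ outside $\supp V$, such that $g_k\to g$ in $C^{1,\beta}$ and
\[
D_k:=P_{g_k}-P_g+V\to0
\]
in the norm of operators $W^{2,q}(O)\to W^{-2,q}(O)$.
\end{lem}

\begin{proof}
The function $V$ is a uniform limit of finite sums $\sum\sigma_j^2$, where each $\sigma_j$ is smooth and compactly supported in a coordinate ball in $\{V>0\}$. We can treat the terms one after another, each time starting from the metric just obtained. So it is enough to consider $V=\sigma^2$ in one chart $(y^1,\dots,y^n)$.

Complete $e^1=dy^1/|dy^1|$ to an orthonormal coframe, and put
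\[
g_k=g+\frac{\tau\sin(ky^1)}{k^2|dy^1|^2}\,S,\qquad S=e^2\otimes e^2-e^3\otimes e^3,
\]
where $\tau=(n-2)\sqrt{2/m}\,\sigma$. Then $g_k\to g$ in $C^{1,\beta}$. Since $S$ is trace free, $dV_{g_k}/dV_g\to1$ in $C^2$. Since also $S(\nabla y^1,\cdot)=0$, the only term of order one in $\mathrm{Ric}_{g_k}-\mathrm{Ric}_g$ comes from $-\frac12\Delta(g_k-g)$. Hence
\[
J_{g_k}=J_g+O(k^{-1}),\qquad A_{g_k}=A_g+\frac{\tau\sin(ky^1)}{2(n-2)}S+O(k^{-1}).
\]
In the weak$^*$ topology of $L^\infty$ it follows that
\[
A_{g_k}\to A_g,\qquad 2m|A_{g_k}|^2\to2m|A_g|^2+\frac{m\tau^2}{2(n-2)^2}=2m|A_g|^2+V .
\]
All other coefficients in \eqref{weak} converge uniformly. Let $w$ and $\varphi$ range over the unit balls of $W^{2,q}(O)$ and $W_0^{2,q/(q-1)}(O)$. By Rellich's theorem, the products $w\varphi$ and $\nabla w\otimes\nabla\varphi$ range over precompact subsets of $L^1$. On such sets weak$^*$ convergence is uniform, and the lemma follows.
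\end{proof}

\begin{cor}\label{test}
In Lemma \ref{osc}, let $\phi$ be smooth on $\overline O$. There are smooth functions $\phi_k$, equal to $\phi$ outside a fixed compact subset of $O$, such that $\phi_k\to\phi$ and $P_{g_k}\phi_k\to(P_g-V)\phi$ uniformly.
\end{cor}

\begin{proof}
For a large constant $\Lambda$, the map $P_g-V+\Lambda:W_0^{2,q}(O)\to W^{-2,q}(O)$ is invertible. So for large $k$ we can solve $(P_{g_k}+\Lambda)\xi_k=-D_k\phi$, with $\xi_k\to0$ in $W_0^{2,q}(O)$. Then $\xi_k\to0$ uniformly, and smoothly on compact subsets of $O\setminus\supp V$. Take $\chi\in C_c^\infty(O)$ equal to $1$ near $\supp V$, and put $\phi_k=\phi+\chi\xi_k$. We have
\[
P_{g_k}\phi_k=(P_g-V)\phi-\Lambda\chi\xi_k+[P_g,\chi]\xi_k. \qedhere
\]
\end{proof}

To use Theorem \ref{perturb} we now need a supersolution of \eqref{main} which is an exact solution near infinity. Its profile near the boundary is given by the next lemma.

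\begin{lem}\label{ode}
There are $0<t_1<t_3<1$ and a smooth function $F$ on $(0,\infty)$, positive on $(0,1)$ and zero on $[1,\infty)$, such that:
\begin{enumerate}[label=\roman*)]
\item $F''''-cF^p$ vanishes on $(0,t_1]$ and is positive on $(t_1,1)$;
\item on $[t_3,1]$ we have $F''''\geq2^{p+1}cF^p$ and $|F^{(j)}|\leq CF''''$ for $j\leq3$;
\item $v=t^mF$ satisfies $(t\partial_t)^j(v-1)=O(t)$ as $t\to0$, for all $j\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
We first work in a reflected variable $s$. Let $F_0=e^{-1/s}$ for $s>0$ and $F_0=0$ for $s\leq0$. Choose $s_0$ so small that on $(0,2s_0]$ the first four derivatives of $F_0$ are positive and satisfy the inequalities in ii). Let $0\le\chi\le1$ be smooth, equal to $1$ for $s\leq s_0$, and positive exactly for $s<2s_0$. Solve
\[
F''''=cF^p+f,\qquad f=\chi\,(F_0''''-cF_0^p),\qquad F=F_0\ \text{ for }s\leq s_0 .
\]
Then $F,F'>0$ for $s>0$. By comparison $F\leq F_0$ up to $s=2s_0$, so the solution continues past this point. From there on,
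\[
F'F'''-\tfrac12(F'')^2-\tfrac c{p+1}F^{p+1}=E:=\int fF'\,ds>0 .
\]
Write $F=e^{ma}$, introduce a variable $r$ by $dr=e^a\,ds$, and denote $d/dr$ by a dot. With $H=\dot a>0$ and $\kappa=\frac{n^2-4}4$, the last identity becomes
\[
H\ddot H-\tfrac12\dot H^2+(n-1)H^2\dot H+\tfrac\kappa2(H^4-1)=m^{-2}Ee^{-na}.
\]
Put $z=\sqrt H$ and $\gamma=\frac\kappa4+\frac E{2m^2}e^{-na}$. We obtain the autonomous system
\[
\ddot z+(n-1)z^2\dot z+\tfrac\kappa4z^5-\gamma z^{-3}=0,\qquad\dot\gamma=-nz^2\big(\gamma-\tfrac\kappa4\big).
\]
Along our solution,
\[
\frac d{dr}\Big(\frac{\dot z^2}2+\frac{\kappa z^6}{24}+\frac\gamma{2z^2}\Big)=-(n-1)z^2\dot z^2-\frac n2\Big(\gamma-\frac\kappa4\Big)\leq0 .
\]
So $z$, $1/z$ and $\dot z$ are bounded, and the solution extends to $r=\infty$. By LaSalle's principle, $(z,\dot z,\gamma)\to(1,0,\kappa/4)$. The eigenvalues at this equilibrium are $-n$ and $-\frac{n-1}2\pm\frac i2\sqrt{n^2+2n-9}$. In particular $\dot a=1+O(e^{-r})$. Hence $s$ tends to a finite limit $s_*$, and
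\[
s_*-s=\int_r^\infty e^{-a}\,dr=e^{-a}\big(1+O(e^{-r})\big)\asymp e^{-r}.
\]
This says that $(s_*-s)^mF=1+O(s_*-s)$. The required function is $t\mapsto s_*^mF(s_*(1-t))$. The derivative bounds in iii) follow from the case $j=0$ and the equation, which is autonomous for $v$ in the variable $\log t$.
\end{proof}

In the interior we use the exponential of a function without critical points. Convex functions of Morse functions are used in a similar way by M.~Li \cite{MLi} to obtain positive $Q$-curvature on open four-manifolds.

\begin{lem}\label{super}
For every asymptotically hyperbolic metric $g$ there is a smooth positive $u_0\in1+X$ such that $\E_g(u_0)$ is nonnegative and compactly supported, and $\widehat L_{u_0}$ is surjective.
\end{lem}

\begin{proof}
Write $\E=\E_g$ and $t=x/\ep$, with $\ep$ small. By conformal covariance there are $a_j\in C^\infty(\overline M)$ such that, for every function $\theta$ of $t$,
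\begin{equation}\label{layer}
P_g\theta=t^{m+4}\partial_t^4(t^{-m}\theta)+x\sum_{j\leq4}a_j(t\partial_t)^j\theta .
\end{equation}
We regard the function $v$ of Lemma \ref{ode} as a function on $M$.

\emph{Step 1: an exact solution near infinity.} Let $6t_0<t_1$. Let $\chi_0$ be a fixed cutoff function of $t/t_0$, with $\chi_0(t)=1$ for $t\leq2t_0$ and $\chi_0(t)=0$ for $t\geq3t_0$. With $G:Y\to X$ a right inverse of $T$, consider the map
\[
\zeta\mapsto G\big[\chi_0(t/2)\big(T\zeta-\E(v+\zeta)\big)\big].
\]
By \eqref{layer} its value at $0$ is $O(\ep^{1-\nu})$ in $X$. Its Lipschitz constant on the ball of small radius $r$ in $X$ is $O(\ep+t_0+r)$. Fix $t_0$ small. For all small $\ep$ we obtain a fixed point with $\|\zeta\|_X=O(\ep^{1-\nu})$. On $\{t<4t_0\}$ we then have $\E(v+\zeta)=0$. There $\zeta$ is smooth, and it is $O(\ep)$ together with its first four $g$-derivatives.

\emph{Step 2: two barriers.} Fix $t_2\in(t_1,t_3)$ and a cutoff $0\leq\chi(t)\leq1$ equal to $1$ for $t\leq t_2$ and to $0$ for $t\geq t_3$. For $0<a<t_1$ put $\theta_a=\chi(t)e^{-K/(t-a)}$ for $t>a$, and $\theta_a=0$ otherwise. For $a<t\leq t_2$, \eqref{layer} gives
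\[
P_g\theta_a=\Big(\frac{Kt}{(t-a)^2}\Big)^4\big(1+O(K^{-1})+O(\ep)\big)\theta_a\geq\tfrac12K^4\theta_a .
\]
Thus, if $u$ is positive and $K$ is large in terms of $\sup u$,
\begin{equation}\label{barrier}
\E(u+\eta\theta_a)\geq\E(u)+\eta\theta_a\quad\text{on }\{t\leq t_2\},\qquad0\leq\eta\leq1 .
\end{equation}
Next, since $\overline M$ is connected and has nonempty boundary, it carries a smooth function $f$ without critical points. For large $K'$ we have $P_he^{K'f}>0$ on $\overline M$. So $\Phi=x^me^{K'f}$ satisfies $P_g\Phi>0$ on $M$.

\emph{Step 3: a supersolution.} Put
\[
u_1=v+\chi_0\zeta+\eta\theta_{t_0}+\delta(1-\chi)\Phi .
\]
We choose $K$ large, then $\eta$ small, then $\ep$ small, and finally $\delta$ small. The function $u_1$ is smooth and positive, lies in $1+X$, and satisfies $\E(u_1)=0$ for $t\leq t_0$. We claim that $\E(u_1)>0$ for $t>t_0$.

For $t_0<t\leq2t_0$ this follows from \eqref{barrier}. For $2t_0\leq t\leq t_2$ the same inequality gives $\E(u_1)\geq\eta\theta_{t_0}-C\ep>0$. For $t_2\leq t\leq t_3$,
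\[
\E(u_1)\geq t^{m+4}(F''''-cF^p)-C(\eta+\ep)-C_\ep\delta>0 .
\]
On the compact set $\{t\geq t_3\}$ we have $u_1=v+\delta\Phi$. Here $P_gv\geq2^pcv^p$ by \eqref{layer} and ii) of Lemma \ref{ode}, and $P_g(\delta\Phi)>2^pc(\delta\Phi)^p$ since $\delta$ is small. Adding these inequalities proves the claim.

\emph{Step 4: surjectivity.} Apply Lemma \ref{generic} to $u_1$ to obtain $\xi$, and choose $a<t_0$ with $\supp\xi\subset\{t>a\}$. Let $u_2=u_1+\eta'\theta_a$, with a new large $K$ and with $\eta'>0$ small. Then $\widehat L_{u_2+\xi}$ is still surjective; let $G_2$ be a bounded right inverse. By \eqref{barrier}, $\E(u_2)$ vanishes for $t\leq a$ and is positive for $t>a$.

The operators $\widehat L_{u_2+s\xi}G_2$ are compact perturbations of the identity of $Y$. They are analytic in $s$ near $[0,1]$, and equal to the identity at $s=1$. By the analytic Fredholm theorem they are invertible for all but finitely many $s\in[0,1]$. Take such an $s$ so small that $\E(u_2+s\xi)>0$ on $\supp\xi$, and put $u_0=u_2+s\xi$.
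\end{proof}

\begin{proof}[Proof of iii) of Theorem \ref{exist}]
Let $u_0$ be given by Lemma \ref{super}, and put $V=\E_g(u_0)/u_0\geq0$. Let $g_k$ be given by Lemma \ref{osc}. The operators $D_k$ are supported in the compact set $\supp V$, so they satisfy \eqref{small} for large $k$. By Theorem \ref{perturb}, $h'=x^2g_k$ belongs to $\mathfrak R$.
\end{proof}

\section{Conformal structures without constant $Q$-curvature metrics}

We will construct a metric on a ball which admits no uniformly small solution of \eqref{main}, and surround it by a shell which forces all solutions to be small in $L^1$. To pass from $L^1$ to $L^\infty$ we must exclude concentration.

On closed manifolds whose Paneitz operator has a positive Green function, a nonvanishing Weyl tensor excludes concentration when $n\geq8$. This is due to Li and Xiong \cite{LX}; see \cite{GKW} and \cite{MP} for extensions, and Esposito and Robert \cite{ER} for the sign of the Weyl term. No such positivity is available here, so we prove the local statement that we need.

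\begin{lem}\label{bound}
Let $g_k\to g$ smoothly on an open set $\Omega\subset\R^n$, and let $u_k>0$ be solutions of $P_{g_k}u_k=cu_k^p$ which are bounded in $L^1(\Omega)$. Assume either that $n\geq11$ and the Weyl tensor $\mathrm W_g$ vanishes nowhere, or that each $u_k^{4/(n-4)}g_k$ has nonpositive scalar curvature. Then the $u_k$ are locally uniformly bounded.
\end{lem}

\begin{proof}
Suppose not. We pass to subsequences freely.

\emph{Step 1: rescaling.} Maximize $\operatorname{dist}(\cdot,\partial B)^mu_k$ over a ball $B\Subset\Omega$ centered at a blow-up point, and rescale at the maximum. The limit is a bounded solution $v\geq0$, $v\not\equiv0$, of $\Delta^2v=cv^p$ on $\R^n$. Since $\Delta v$ is subharmonic, a point with $\Delta v>0$ would force the spherical means of $v$ to grow quadratically. So $\Delta v\leq0$, and hence $v>0$. By Lin's classification \cite{Lin}, $v$ is obtained by translation and dilation from
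\[
U(y)=\Big(\frac2{1+r^2}\Big)^m,\qquad r=|y| .
\]
The corresponding metric is round. This settles the case of nonpositive scalar curvature, and from now on $n\geq11$.

We recenter at local maxima $z_k$ of $u_k$, which exist because $U$ has a strict maximum, and use conformal normal coordinates at $z_k$ \cite[Section 5]{LP}. The conformal factor equals $1$ to first order at $z_k$ and is uniformly controlled. The new metric has determinant $1+O(r^5)$, and at the origin
\[
A=0,\quad\operatorname{Sym}\nabla A=0,\quad\nabla J=0,\quad-\Delta J=w_k:=\frac{|\mathrm W_{g_k}(z_k)|^2}{12(n-1)} .
\]
By hypothesis $w_k\to w>0$. In these coordinates put $v(y)=\lambda^mu_k(\lambda y)$, where $\lambda\to0$ is chosen so that $v(0)=U(0)$. Let $P$ be the Paneitz operator of the rescaled metric. Then $\psi=v-U$ tends to $0$ locally uniformly, $\psi(0)=0$, $\nabla\psi(0)=0$, and
\begin{equation}\label{psi}
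(P-pcU^{p-1})\psi=N-E,
\end{equation}
where
\[
N=c(v^p-U^p-pU^{p-1}\psi)\geq0,\qquad E=(P-\Delta^2)U .
\]

\emph{Step 2: the Weyl term.} For radial $F$ write $|F|_*=\sum_{j\leq4}r^j|F^{(j)}|$. Before rescaling, the Paneitz operator applied to $F$ differs from the Euclidean $\Delta^2F$ by
\[
4A_{rr}\Big(F''-\frac{F'}r\Big)+\frac{4JF'}r-(n-2)J\Delta F-(n-6)J_rF'+mQF+O(r)|F|_* .
\]
Here $A_{rr}$ and $J$ are $O(r^2)$, and $Q(0)=w_k$. By the Bianchi identity, the spherical means of $A_{rr}$ and $J$ are $-\frac{3w_k}{2n(n+2)}r^2$ and $-\frac{w_k}{2n}r^2$, up to $O(r^3)$. After rescaling we obtain, for $\lambda r$ small,
\begin{equation}\label{radial}
\begin{gathered}
|(P-\Delta^2)F|\leq C\lambda^4|F|_*,\\
\fint_{\partial B_r}(P-\Delta^2)F=\lambda^4\big(w_k\mathcal DF+O(\lambda r)|F|_*\big),
\end{gathered}
\end{equation}
where
\[
\mathcal DF=\frac{n^2-16}{2n(n+2)}\operatorname{div}(r^2\nabla F)+mF .
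\]
Let $U_s=s^{-m}U(\cdot/s)$ and $Z=\partial_sU_s|_{s=1}=mU\frac{r^2-1}{r^2+1}$, so that $\Delta^2Z=pcU^{p-1}Z$. We differentiate the identity $\int U_s\mathcal DU_s=s^4\int U\mathcal DU$, and use Hardy's inequality $\int r^2|\nabla U|^2\geq\frac{n^2}4\int U^2$. This gives
\begin{equation}\label{sign}
\int Z\mathcal DU=2\int U\mathcal DU\leq2m\Big(1-\frac{n(n+4)}{4(n+2)}\Big)\int U^2<0 .
\end{equation}

\emph{Step 3: a test function.} Put $R=\lambda^{-3/5}$ and
\[
H=\tfrac32\,m2^m\int_1^\infty(R^2s^2+r^2)^{-m}s^{-5/2}\,ds,\qquad\varphi=Z-H .
\]
Since $\Delta^2(a^2+r^2)^{-m}=16ca^4(a^2+r^2)^{-m-4}$, we have
\[
0<H\leq C(R+r)^{4-n},\qquad\sigma:=\Delta^2H\asymp R^{3/2}(R+r)^{-n-3/2}.
\]
Let $\omega=(1+r)^{4-n}(1+r/R)^{-3/2}$. For $r\geq1$ we have $Z=m2^mr^{4-n}+O(r^{2-n})$ and
\[
m2^mr^{4-n}-H\asymp r^{4-n}\int_1^\infty\min(1,R^2s^2/r^2)s^{-5/2}\,ds\asymp\omega,
\]
with corresponding upper bounds for derivatives. Hence there is a fixed $R_0$ such that
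\[
|\varphi|_*\leq C\omega\ \text{ on }\R^n,\qquad\varphi\geq C^{-1}\omega\ \text{ for }r\geq R_0 .
\]
Let $\chi$ be a standard radial cutoff, equal to $1$ for $\lambda r\leq r_0$ and to $0$ for $\lambda r\geq2r_0$, where $r_0$ is small and will be fixed below. Define
\[
\mathcal M=\lambda^4+\int\chi\omega N+\int\chi\sigma|\psi|,\qquad\mathcal A=\sup_{1\leq s\leq R}\fint_{B_s}|\psi| .
\]

\emph{Step 4: we claim that $\mathcal A\leq C\mathcal M$.} Since $\lambda R\to0$, the metric on $B_{2R}$, scaled to unit size, tends smoothly to the Euclidean one. A local fundamental solution and interior estimates give
\[
|\psi(y)|\leq C\int_{B_{2R}}|y-y'|^{4-n}|P\psi(y')|\,dy'+C\fint_{B_{2R}}|\psi|,\qquad y\in B_R .
\]
The mean of $|y-y'|^{4-n}$ over $y\in B_s$ is at most $C(s+|y'|)^{4-n}$. On $B_{2R}$ we have $\omega\asymp U$, $\sigma\asymp R^{-n}$ and $|E|\leq C\lambda^4U$. Using \eqref{psi} and summing over dyadic annuli, we obtain for $1\leq s\leq R$
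\begin{equation}\label{means}
\fint_{B_s}|\psi|\leq C\int_{B_{2R}}\frac{|\psi|}{(s+r)^{n-4}(1+r)^8}+C\mathcal M\leq Cs^{-4}\mathcal A+C\mathcal M .
\end{equation}

Suppose that $\mathcal M=o(\mathcal A)$ along a subsequence. By \eqref{means}, the supremum defining $\mathcal A$ is attained at bounded $s$. We have $P\psi=b_k\psi-E$, where $b_k\to pcU^{p-1}$ and $E/\mathcal A\to0$ locally uniformly. So $\psi/\mathcal A$ converges in $C^1_{\rm loc}$ to a solution $\psi_\infty\neq0$ of $\Delta^2\psi_\infty=pcU^{p-1}\psi_\infty$, which vanishes to first order at $0$. By \eqref{means} and interior estimates, $\psi_\infty=O(r^{-4})$. It is therefore the convolution of $pcU^{p-1}\psi_\infty$ with the fundamental solution, and iteration gives $\psi_\infty=O(r^{4-n})$.

By stereographic projection, $\psi_\infty/U$ becomes a bounded solution of $P_{S^n}f=pcf$; the singularity at the pole is removable since $n>4$. On spherical harmonics of degree $j$, the operator $P_{S^n}$ has eigenvalue $\prod_{i=0}^3(j+m+i)$, which equals $pc$ only for $j=1$. But a harmonic of degree one that vanishes to first order at a point is zero. This proves the claim.

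\emph{Step 5: conclusion.} Integrate \eqref{psi} against $\chi\varphi$, using the Riemannian measure:
\begin{equation}\label{identity}
\begin{split}
\int\chi(\varphi N+\sigma\psi-\varphi E)
={}&\int\chi\psi\big(pcU^{p-1}H+(P-\Delta^2)\varphi\big)\\
&+\int\psi\,[P,\chi]\varphi .
\end{split}
\end{equation}
Consider first the left side. We have $\int_{B_{R_0}}N\leq C\int_{B_{R_0}}\psi^2=o(\mathcal A)$. Since $v>0$, we have $\psi\geq|\psi|-2U$, and
\[
\int\sigma U\leq CR^{4-n}\leq C\lambda^{21/5}=o(\lambda^4).
\]
By \eqref{radial} and dominated convergence, $\lambda^{-4}\int\chi\varphi E\to w\int Z\mathcal DU$, which is negative by \eqref{sign}. So the left side of \eqref{identity} is at least $(c_1-o(1))\mathcal M$, with $c_1>0$ independent of $r_0$.

In the first integral on the right side, the ball $B_R$ contributes at most
\[
C\int_{B_R}|\psi|\big(R^{4-n}(1+r)^{-8}+\lambda^4(1+r)^{4-n}\big)\leq C\big(R^{-4}+\lambda^4R^4\big)\mathcal A=o(\mathcal M).
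\]
Outside $B_R$ we have $U^{p-1}H\leq CR^{-4}\sigma$ and $\lambda^4\omega\leq C(\lambda r)^4\sigma$. That region contributes at most $(Cr_0^4+o(1))\mathcal M$, with $C$ independent of $r_0$. Finally, $|[P,\chi]\varphi|\leq C(r_0)\lambda^n(\lambda R)^{3/2}$, and the $L^1$ bound on $u_k$ gives $\int_{\supp\chi}|\psi|\leq C\lambda^{m-n}$. So the last integral is $O(\lambda^{m+3/5})$, which is $o(\lambda^4)$ because $m\geq7/2$. Choosing $r_0$ with $Cr_0^4<c_1$ gives a contradiction.
\end{proof}

We now construct the inner part of the metric.

\begin{lem}\label{core}
There are smooth metrics $g_1$ on $\R^n$, Euclidean outside $B_4$ and arbitrarily close to the Euclidean metric in $C^{1,\beta}$, with the following properties.
\begin{enumerate}[label=\roman*)]
\item The Weyl tensor of $g_1$ vanishes nowhere on $\overline B_3$.
\item There is a smooth $\psi$ with $\psi>0$ and $P_{g_1}\psi<0$ on $\overline B_5$.
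\item There are $c_0>0$ and a smooth $\phi$ supported in $\overline B_2$ such that $P_g\phi>c_0|\phi|$ in $B_2$, for all $g$ in a $C^4$ neighborhood of $g_1$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find such functions for an operator $\Delta^2-V$. Let $\Gamma$ be the fundamental solution of $\Delta^2$, a positive multiple of $r^{4-n}$. Let $\mu=\mathbf 1_{B_1}/|B_1|$ and $b=\frac1{2(n+2)}$. By the mean value formula for biharmonic functions, $\Gamma*\mu=\Gamma+b\Delta\Gamma$ outside $\overline B_1$. Let
\[
\Delta_\ep f(y)=\ep^{-2}\sum_{j=1}^n\big(f(y+\ep e_j)+f(y-\ep e_j)-2f(y)\big),
\]
and let $\chi\in C_c^\infty(B_{1/2})$ equal $1$ on $B_{1/4}$. The function
\[
\phi_0=\Gamma*\mu-\Gamma-b\big(\chi\Delta_\ep\Gamma+(1-\chi)\Delta\Gamma\big)
\]
is supported in $\overline B_1$ and tends to $-\infty$ at the points $\pm\ep e_j$. It satisfies
\[
\Delta^2\phi_0=\mu+f_\ep+(2nb\ep^{-2}-1)\delta_0-b\ep^{-2}\sum_{j,\pm}\delta_{\pm\ep e_j},
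\]
where $f_\ep=O(\ep^2)$ is smooth and supported in $B_{1/2}$. Fix $\ep$ small, and let $\phi_1$ be a mollification of $\phi_0$ at a much smaller scale $\delta$. Then $\phi_1<0$ on the balls $\overline B_{2\delta}(\pm\ep e_j)$. Outside the balls $\overline B_\delta(\pm\ep e_j)$, the function $\Delta^2\phi_1$ is nonnegative, and it is positive in $B_1$. So there is a smooth $V\geq0$, supported in the balls $B_{2\delta}(\pm\ep e_j)$, such that $(\Delta^2-V)\phi_1$ is nonnegative everywhere and positive in $B_1$.

Let $\theta=e^{-K/(4-r^2)}$ in $B_2$, extended by zero. For large $K$ we have $\Delta^2\theta>0$ for $\frac12\leq r<2$. Hence, for small $\eta>0$,
\[
(\Delta^2-V)(\phi_1+\eta\theta)>0\ \text{ in }B_2 .
\]
Also $(\Delta^2-V)(6^4-r^4)<0$ on $\overline B_5$. Apply Lemma \ref{osc} and Corollary \ref{test} with $O=B_{1/2}$. We obtain a metric $g_1$, a function $\psi$ as in ii), and a function $\phi$ which equals $\eta\theta$ for $r\geq3/2$ and satisfies $P_{g_1}\phi>0$ in $B_2$.

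For $g$ near $g_1$ in $C^4$ we have $P_g\theta\geq\theta$ in a fixed neighborhood of $\partial B_2$, because the term in which all four derivatives fall on the exponential dominates there. On the rest of $B_2$ we use compactness, and iii) follows.

Finally, the $2$-jets of metrics with zero Weyl tensor form a submanifold of codimension greater than $n$. By Thom's transversality theorem, i) can be achieved by a $C^\infty$ small perturbation supported in $B_4$. This preserves ii) and iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonexist}]
Take normal coordinates for $h$ at a point of $B$, and interpolate between $h$ and the Euclidean metric at a small scale $\rho$. This changes $h$ by $O(\rho^{1-\beta})$ in $C^{1,\beta}$ and makes it flat on a small ball. Fix $\rho$ and rescale that ball to $B_7$. It is then enough to construct the required metrics on $B_7$, Euclidean outside $B_6$ and arbitrarily close to the Euclidean metric in $C^{1,\beta}$.

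Let $g_1,\psi,\phi$ be given by Lemma \ref{core}. Choose $\Psi$ smooth and positive in $B_6$, equal to $\psi$ on $\overline B_5$, equal to $(36-r^2)^{n+4}$ near $\partial B_6$, and zero outside $B_6$. Then $\Psi\in C^4$, and its derivatives of order at most four are $O(\Psi^{1/p})$. Given a small $\tau>0$, choose $0\leq V\in C_c^\infty(B_6\setminus\overline B_4)$ so large that $(P_{g_1}-V)\Psi<0$ on $\overline B_{6-\tau}$.

Apply Lemma \ref{osc} and Corollary \ref{test} in a domain $O\Subset B_6\setminus\overline B_4$. We obtain a metric $g^\tau$, equal to $g_1$ outside $O$, with $\|g^\tau-g_1\|_{C^{1,\beta}}<\tau$. We also obtain a function $\Psi_\tau\geq\Psi/2$, equal to $\Psi$ outside $O$, such that for $g=g^\tau$
\begin{gather*}
P_g\Psi_\tau\leq-c_2\ \text{ on }B_3,\qquad P_g\Psi_\tau<0\ \text{ on }\overline B_{6-\tau},\\
P_g\Psi_\tau\leq C\Psi^{1/p}\ \text{ on }B_6 .
\end{gather*}
The positive constants $c_2$ and $C$ do not depend on $\tau$, because $V\geq0$. After halving $c_2$ and doubling $C$, these inequalities hold for all $g$ in a $C^4$ neighborhood $\mathcal U_\tau$ of $g^\tau$.

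Suppose that $g\in\mathcal U_\tau$ and that $u$ solves \eqref{main} in $B_7$. As in the test function method of \cite{MiP}, we integrate the equation against $\Psi_\tau$ and use Young's inequality:
\begin{equation}\label{L1}
c_2\int_{B_3}u\leq\int_{B_6\setminus B_{6-\tau}}\Big(C\Psi^{1/p}u-\frac c2\Psi u^p\Big)\leq C'\tau .
\end{equation}

We claim that, for all small $\tau$, no metric in some $C^\infty$ neighborhood of $g^\tau$ admits a solution of \eqref{main} in $B_7$. When $n\leq10$, only solutions of nonpositive scalar curvature are meant. If the claim fails, then \eqref{L1} gives metrics $g_k$ converging smoothly to $g_1$ on $B_3$, and corresponding solutions $u_k\to0$ in $L^1(B_3)$. By Lemma \ref{bound} the $u_k$ are locally bounded in $B_3$. By interior estimates, $u_k\to0$ uniformly on $\overline B_2$. But iii) of Lemma \ref{core} gives
\[
c_0\int|\phi|u_k<\int u_kP_{g_k}\phi=c\int\phi\,u_k^p\leq c\,\sup_{B_2}u_k^{p-1}\int|\phi|u_k,
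\]
which is impossible for large $k$. This proves the claim.

A metric of constant positive $Q$-curvature can be scaled to have $Q=Q_0$, so all such metrics are covered by the claim. A conformal metric with $Q=0$ would give $u>0$ with $P_gu=0$, contrary to $\int uP_g\phi>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} L. Andersson, P. T. Chru\'sciel, H. Friedrich, {\em On the regularity of solutions to the Yamabe equation and the existence of smooth hyperboloidal initial data for Einstein's field equations}, Comm. Math. Phys. {\bf 149} (1992), 587--612.

\bibitem{Bu} G. A. Burnett, {\em The high-frequency limit in general relativity}, J. Math. Phys. {\bf 30} (1989), 90--96.

\bibitem{ER} P. Esposito, F. Robert, {\em Mountain pass critical points for Paneitz-Branson operators}, Calc. Var. Partial Differential Equations {\bf 15} (2002), 493--517.

\bibitem{GGS} F. Gazzola, H.-Ch. Grunau, G. Sweers, {\em Polyharmonic boundary value problems}, Lecture Notes in Math. {\bf 1991}, Springer, Berlin, 2010.

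\bibitem{GKW} L. Gong, S. Kim, J. Wei, {\em Compactness and non-compactness theorems of the fourth- and sixth-order constant $Q$-curvature problems}, arXiv:2502.14237.

\bibitem{GOR} H.-Ch. Grunau, M. Ould Ahmedou, W. Reichel, {\em The Paneitz equation in hyperbolic space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 25} (2008), 847--864.

\bibitem{LP} J. M. Lee, T. H. Parker, {\em The Yamabe problem}, Bull. Amer. Math. Soc. {\bf 17} (1987), 37--91.

\bibitem{Li} G. Li, {\em Constant $Q$-curvature metrics near the hyperbolic metric}, arXiv:1205.6355.

\bibitem{MLi} M. Li, {\em Fundamental group and $Q$-curvature on open four-manifolds}, arXiv:2611.19234.

\bibitem{LX} Y. Y. Li, J. Xiong, {\em Compactness of conformal metrics with constant $Q$-curvature. I}, Adv. Math. {\bf 345} (2019), 116--160.

\bibitem{Lin} C.-S. Lin, {\em A classification of solutions of a conformally invariant fourth order equation in $\mathbb R^n$}, Comment. Math. Helv. {\bf 73} (1998), 206--231.

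\bibitem{LN} C. Loewner, L. Nirenberg, {\em Partial differential equations invariant under conformal or projective transformations}, in Contributions to Analysis, Academic Press, New York, 1974, 245--272.

\bibitem{Lo} J. Lohkamp, {\em Scalar curvature and hammocks}, Math. Ann. {\bf 313} (1999), 385--407.

\bibitem{MP} S. Mazumdar, B. Premoselli, {\em Compactness of conformal metrics with constant $Q$-curvature of higher order}, arXiv:2510.00888.

\bibitem{Ma1} R. Mazzeo, {\em Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations {\bf 16} (1991), 1615--1664.

\bibitem{Ma2} R. Mazzeo, {\em Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds}, Amer. J. Math. {\bf 113} (1991), 25--45.

\bibitem{MiP} E. Mitidieri, S. I. Pohozaev, {\em A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. {\bf 234} (2001), 1--362.

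\end{thebibliography}
\end{document}
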